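\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\newcommand{\A}{\mathscr{A}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Graded-Tannakian categories of motives over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

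\begin{document}

\begin{abstract}
Sch\"appi attached a graded-Tannakian category of pure motives to each Weil cohomology theory. For $\ell$-adic cohomology he showed that it is Tannakian, up to a change of signs, if the ground field is algebraic over a finite field. We prove this for every field of positive characteristic. Over a finitely generated field, the resulting motivic Galois group is an extension of that of the constant field by the geometric monodromy group. In every characteristic, we show that a Weil cohomology theory comes from a fiber functor on this category if and only if it induces $\ell$-adic homological equivalence over the prime field. In characteristic zero, we identify Andr\'e's category of motives with the subcategory of semi-simple objects. No conjecture is assumed. Whether all objects are semi-simple is reduced to the case of the prime field, which remains open.
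\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H$ be a Weil cohomology theory over a field $k$. Grothendieck's category $\Mot_H(k)$ of motives modulo homological equivalence is expected to be Tannakian after a change of signs in its symmetry, but it is not even known to be abelian. Sch\"appi \cite{Sch} constructed a faithful functor $[-]$ from it to a rigid abelian category $\M_H(k)$, to which $H$ extends as a faithful exact tensor functor $\bar H$ with values in graded vector spaces. He calls such a category \emph{graded-Tannakian} and such a functor a \emph{graded fiber functor}. Algebraic cycles are replaced in $\M_H(k)$ by the possibly larger class of \emph{homological cycles}.

His main theorem \cite[Theorem~3.2.1]{Sch} has three parts. The functor $[-]$ is an equivalence if the standard conjecture $D$ holds. A second theory $H'$ comes from a graded fiber functor on $\M_H(k)$ if it is isomorphic to $H$ after an extension of coefficients. Finally, for classical $H$ in characteristic zero there is a faithful exact functor $\Phi$ from $\M_H(k)$ to Andr\'e's category $\M_k$ of motives for motivated cycles \cite{And96}.

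The construction does not adjoin the K\"unneth projectors, and these are what one uses to change the signs. That they are homological cycles is Sch\"appi's conjecture $hC(H)$; the corresponding statement for the Lefschetz operator $\Lambda$ is $hB(H)$. He proves both for $\ell$-adic and crystalline cohomology if $k$ is algebraic over a finite field \cite[Theorem~3.3.3]{Sch}. In that case the projectors are algebraic by Katz and Messing \cite{KM}. Their algebraicity is open over other fields of positive characteristic.

In this article we remove the restriction on the field for $\ell$-adic cohomology, and we strengthen the second and third parts of the main theorem (see Theorems~\ref{thm:andre}, \ref{thm:comparison}, \ref{thm:prime}, \ref{thm:charp} and \ref{thm:galois} for precise statements).

\begin{thm*}
Let $k$ be any field, $k_0$ its prime field, and $H$ the $\ell$-adic cohomology for a prime $\ell\neq\operatorname{char}k$.
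\begin{enumerate}
\item[(i)] If $k$ has positive characteristic, then $hC(H)$ and $hB(H)$ hold. Thus $\M_H(k)$ is Tannakian after a change of signs, and every motivated cycle is homological. If $k$ is finitely generated with constant field $\kappa$, the motivic Galois groups fit into an exact sequence
\[
1\to \Pi_k\to G_k\to G_\kappa\to 1,
\]
where $\Pi_k$ is the Zariski closure of the image of $\Gal(k^{\mathrm{sep}}/k\bar\kappa)$.
\item[(ii)] An arbitrary Weil cohomology theory $H'$ over $k$ comes from a graded fiber functor on $\M_H(k)$ if and only if $H$ and $H'$ induce the same homological equivalence on varieties and cycles defined over $k_0$.
\item[(iii)] If $k$ has characteristic zero, then $\Phi$ restricts to an equivalence between the semi-simple objects of $\M_H(k)$ and Andr\'e's category $\M_k$. Under this equivalence, $\Phi$ sends each object to its semi-simplification.
\item[(iv)] The category $\M_H(k)$ is semi-simple if and only if $\M_H(k_0)$ is. In particular, in characteristic zero $\Phi$ is an equivalence for $k$ if and only if it is one for $\Q$.
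\end{enumerate}
\end{thm*}

In characteristic zero, Betti and de Rham cohomology give the same category as $\ell$-adic cohomology. Part~(i) can be stated in terms of algebraic cycles alone: in positive characteristic, the K\"unneth projectors and $\Lambda$ become algebraic after taking the exterior product with a suitable non-zero algebraic class (Corollary~\ref{cor:cycles}). In Part~(ii), no comparison isomorphism is assumed, and $H'$ need not satisfy any Lefschetz theorem or admit specialization maps.

One would like to know that $\Phi$ is always an equivalence. We do not prove this: by (iii) and (iv) it is equivalent to $hC(H)$ for the single field $\Q$, and that case remains open. We also do not prove the crystalline analogue of~(i).

The main step is Theorem~\ref{thm:constant}. It says that over a finitely generated field, the invariants of geometric monodromy form a direct summand of each object, and that this summand is defined over the constant field. Its geometric input is Deligne's theorem of the fixed part. The idea of using that theorem to produce morphisms of motives is due to Andr\'e, see \cite[\S 5]{And96} and, in positive characteristic, \cite{And06}. The exact sequence in (i) is an analogue of the one for mixed motives in characteristic zero due to Nori and Ayoub, see \cite{Ayo}.

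Several general theories of abelian envelopes have appeared since \cite{Sch}. O'Sullivan's super Tannakian hulls \cite{OS} are built from fractions of morphisms. Coulembier \cite{Cou} exhibits Sch\"appi's categories as local abelian envelopes, and Barbieri-Viale and Kahn \cite{BVK22,Kah} compare these constructions. We regard the formal results of \S\S\ref{section:cramer}--\ref{section:objects} as known from this work. This includes the fact that $\M_H(k)$ depends only on homological equivalence over $k$ itself. We give short direct proofs of what we need. Barbieri-Viale and Kahn \cite{BVK24} have also constructed abelian categories in which the $H^i(X)$ are separate objects by definition, and in characteristic zero they recover Andr\'e's category in this way. By Part~(i), in positive characteristic these objects already exist in $\M_H(k)$.

\section{The structure of the basic Tannakian factorization}

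\subsection{Kernels and images}\label{section:cramer}

In this section, $\A$ is a small $\Q$-linear rigid symmetric monoidal category with finite direct sums and unit $\one$. By a \emph{tensor functor} we mean an additive symmetric strong monoidal functor.

\begin{dfn}
A \emph{realization} of $\A$ is a faithful tensor functor from $\A$ to $\mathbb Z$-graded vector spaces over some field of characteristic zero, with the Koszul symmetry.
\end{dfn}

We assume that $\A$ has a realization $H$. Its values are finite-dimensional by rigidity. The following is a form of Cramer's rule.

\begin{prop}\label{prop:cramer}
For every $f\colon A\to B$ in $\A$ there are $g\colon Z\to A$ and $g'\colon B\to Z'$ with $fg=0$ and $g'f=0$ such that
\[
H'Z\to H'A\to H'B\to H'Z'
\]
is exact for every realization $H'$ of $\A$.
\end{prop}

\begin{proof}
By duality it suffices to construct $g$. The group algebra $\Q[S_n]$ acts on $A^{\otimes n}$. Let $I_n$ be the right ideal of those $a\in\Q[S_n]$ with $f^{\otimes n}\circ a=0$. We have $I_0=0$. A homogeneous basis of $HA$ gives a basis of $(HA)^{\otimes n}$ in which permutations act by integer matrices. Since $H$ is faithful, it follows that $I_n\neq0$ as soon as $n!>(\dim HA)^{2n}$.

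Let $n\geq1$ be minimal with $I_n\neq 0$, and choose $a\in I_n$ in which the identity has non-zero coefficient. Let $a'\in\Q[S_{n-1}]$ be the sum of the terms of $a$ which fix $n$. Then $a'\neq0$, so $u=f^{\otimes(n-1)}\circ a'$ is non-zero by minimality. Put
\[
\gamma=(f^{\otimes(n-1)}\otimes A)\circ a\colon A^{\otimes n}\to B^{\otimes(n-1)}\otimes A,
\]
and let $g\colon Z=(B^{\otimes(n-1)})^\vee\otimes A^{\otimes n}\to A$ correspond to $\gamma$ by duality. The equation $f^{\otimes n}\circ a=0$ says that $fg=0$.

Let $v\in\ker H'f$ be homogeneous. Since $H'u\neq0$, there are a homogeneous $w\in (H'A)^{\otimes(n-1)}$ and a homogeneous linear form $\lambda$ with $\lambda(H'u(w))=1$. A permutation which does not fix $n$ moves the last factor of $w\otimes v$ to a position where $H'f$ is applied to it, and so contributes nothing to $H'\gamma(w\otimes v)$. Thus $H'\gamma(w\otimes v)=H'u(w)\otimes v$, and $H'g(\lambda\otimes w\otimes v)=\pm v$.
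\end{proof}

\begin{cor}\label{cor:inclusion}
For morphisms $e$ and $f$ of $\A$ with the same target, the condition $\im He\subseteq\im Hf$ does not depend on the realization $H$. Neither does the surjectivity of $Hf$.
\end{cor}

\begin{proof}
With $g'$ as above, the two conditions say that $g'e=0$ and that $g'=0$.
\end{proof}

\subsection{Objects and morphisms}\label{section:objects}

We recall Sch\"appi's construction from \cite[Proposition~2.1.5, Theorem~2.2.4, \S 3.1]{Sch}. Let $\T$ be the bounded homotopy category of $\A$. For $C\in\T$, let $\mathbf H C$ be the homology of the complex $HC$. A sieve in $\T$ is covering if it contains a morphism $p$ with $\mathbf Hp$ surjective. Write $[C]$ for the additive sheaf associated to $\T(-,C)$. The finitely presentable sheaves form a rigid abelian category under Day convolution. Each of them is a quotient of some $[C]$, and $\mathbf H$ extends to a faithful exact tensor functor on them.

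The category $\M_H$ is the closure of the objects $[A]$, $A\in\A$, under finite sums, kernels, cokernels, tensor products and duals. On $\M_H$ the extension of $\mathbf H$ is concentrated in homological degree zero, and it gives the graded fiber functor $\bar H$. A tensor functor which is compatible with given realizations extends to a faithful exact tensor functor between the associated categories, compatibly with the fiber functors \cite[Theorem~3.1.2(iii)]{Sch}.

\begin{dfn}
Let $M,N\in\M_H$. A subspace of $\bar HM$ is \emph{motivic} if it is the realization of a subobject of $M$. A linear map $\bar HM\to\bar HN$ is \emph{homological} if it is the realization of a morphism. For $M=\one$, we call the image of $1$ under such a map a \emph{homological cycle}.
\end{dfn}

Since $\bar H$ is faithful and exact, a subobject is determined by its realization, and $\bar H$ detects epimorphisms and isomorphisms. In particular, a linear map is homological if and only if its graph is motivic.

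\begin{prop}\label{prop:structure}
The category $\M_H$ has the following properties.
\begin{enumerate}
\item[(i)] For every realization $H'$ of $\A$ we have $\M_{H'}=\M_H$. Hence $H'\cong\bar H'[-]$ for a graded fiber functor $\bar H'$ on $\M_H$.
\item[(ii)] Every object is a quotient of some $[A]$ and a subobject of some $[B]$, with $A,B\in\A$.
\item[(iii)] A linear map $u\colon HA\to HB$ is homological if and only if there are $p\colon Z\to A$ and $q\colon Z\to B$ in $\A$ such that $Hp$ is surjective and $u\circ Hp=Hq$.
\item[(iv)] The motivic subspaces of $HB$ are the images of the maps $Hq$, for $q\colon Z\to B$ in $\A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varphi\colon C\to C'$ be a chain map. By Proposition~\ref{prop:cramer} there are $g\colon Z\to C_j$ and $g'\colon C'_j\to Z'$ such that, in every realization, the image of $g$ is the space of $j$-cycles and the kernel of $g'$ is the space of $j$-boundaries. So $\mathbf H\varphi$ vanishes in homological degree $j$ if and only if $g'\varphi_jg=0$, a condition which does not involve $H$. Now $\mathbf Hp$ is surjective if and only if $\mathbf H$ kills the morphism from the target of $p$ to its cone. Thus $H$ and $H'$ define the same topology on $\T$, which proves (i).

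For $j=0$, the morphism $g$ is a chain map $Z\to C$ which is surjective on homology in degree zero. Consequently, if $[C]\to M$ is an epimorphism with $M\in\M_H$, then so is the composite $[Z]\to M$. This gives the first half of (ii), and the second follows by duality.

A morphism $\varphi\colon[A]\to[B]$ is a section over $A$ of the sheaf associated to $\T(-,B)$, so it comes locally from this presheaf. Hence there are $p'\colon C\to A$ and $q'\colon C\to B$ in $\T$ with $\mathbf Hp'$ surjective and $\varphi[p']=[q']$. Composing with $Z\to C$ gives $p$ and $q$ as in (iii). Conversely, given $p$ and $q$, the morphism $[q]$ vanishes on the kernel of the epimorphism $[p]$, so it factors through $[A]$.

By (ii), a subobject of $[B]$ is the image of a morphism $[A]\to[B]$. By (iii), it is then the image of some $[q]$. This proves (iv).
\end{proof}

\subsection{The degree filtration}

\begin{dfn}
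An object $M\in\M_H$ is \emph{pure} if $\bar HM$ is concentrated in one degree. It is \emph{split} if it is a direct sum of pure objects, that is, if every $\bar H^iM$ is motivic.
\end{dfn}

Intersections and images of motivic subspaces are motivic. So split objects are closed under subquotients, as well as under sums, tensor products and duals.

\begin{prop}\label{prop:gr}
Suppose that $H^{\geq i}B$ is motivic for all $B\in\A$ and all $i$. Then each $M\in\M_H$ has a functorial filtration by subobjects $M^{\geq i}$ with realization $\bar H^{\geq i}M$. The functor
\[
\gr M=\bigoplus\nolimits_i\gr^iM,\qquad \gr^iM=M^{\geq i}/M^{\geq i+1},
\]
is an exact tensor functor with split values, and $\bar H\gr\cong\bar H$. If $M$ is split, then $\gr M\cong M$. Every simple object is pure.
\end{prop}

\begin{proof}
Embed $M$ in some $[B]$ and put $M^{\geq i}=M\cap[B]^{\geq i}$. Applying $\bar H$ shows that morphisms respect these subobjects and that $M^{\geq i}\otimes N^{\geq j}\subseteq(M\otimes N)^{\geq i+j}$. There is an evident isomorphism $\bar H\gr\cong\bar H$. It shows that $\gr$ is exact and that the induced morphism $\gr M\otimes\gr N\to\gr(M\otimes N)$ is invertible. If $M$ is split, then $M^{\geq i}$ is the sum of its pure summands of degree at least $i$. If $M$ is simple, the filtration has only one jump.
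\end{proof}

\section{Applications to categories of pure motives}

Cycles and motives have rational coefficients. We write $h(X)$ for the cohomological motive of a smooth projective variety $X$, and $[X]$ for $[h(X)]$. Varieties need not be geometrically connected. The realization of the Tate twist $h(X)(n)$ has $H^{2n}(X)(n)$ in degree zero. Every motive is a summand of a finite sum of such twists. A cycle on $X$ can be viewed as a morphism from $\one$ to a twist of $h(X)$ or, by duality, as a morphism from a twist of $h(X)$ to $\one$.

A Weil cohomology theory $H$ defines a tensor functor on Chow motives and a realization of $\Mot_H(k)$. The category $\M_H(k)$ is the result of applying \S\ref{section:objects} to this realization. The conjecture $hC(H)$ says that every $[X]$ is split. By Proposition~\ref{prop:structure}(ii), this is the same as saying that every object is split.

\subsection{Comparison with Andr\'e's category}

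We first observe that the filtration by degree is determined by the Lefschetz operator. Up to indexing, it is the filtration attached to a nilpotent operator in \cite[\S 1.6]{Del80}.

\begin{prop}\label{prop:lefschetz}
If $H$ satisfies the hard Lefschetz theorem, then Proposition~\ref{prop:gr} applies to $\M_H(k)$.
\end{prop}

\begin{proof}
It suffices to show that $H^{\geq i}(X)$ is motivic for $X$ connected of dimension $d$. Let $L$ be multiplication by an ample class. We claim that
\[
H^{\geq i}(X)=\sum_b L^b\bigl(\ker L^{d-i+2b+1}\bigr),
\]
where $b$ runs through the integers with $0\leq b\leq d$ and $d-i+2b\geq0$. The right hand side is motivic, since $L$ comes from a morphism $h(X)\to h(X)(1)$.

By hard Lefschetz, the kernel of $L^{d-i+2b+1}$ lies in degrees at least $i-2b$, which gives one inclusion. Conversely, $H^{\geq i}(X)$ is spanned by classes $L^bx$ with $x$ primitive of degree $j$, where $i-2b\leq j\leq d$. Such an $x$ is killed by $L^{d-j+1}$, hence by $L^{d-i+2b+1}$.
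\end{proof}

Now let $k$ have characteristic zero and let $H$ be classical. A motivated cycle on $X$ is a class $\mathrm{pr}_{X*}(\alpha\cup *\beta)$, where $\alpha$ and $\beta$ are algebraic classes on some $X\times Y$. Here $*$ is the Lefschetz involution of $X\times Y$, which in each degree is a hard Lefschetz isomorphism or its inverse. Andr\'e's category $\M_k$ is built from motivated correspondences; it is graded, abelian and semi-simple \cite[\S\S 2.1, 4]{And96}. Sch\"appi's functor $\Phi\colon\M_H(k)\to\M_k$ is faithful, exact and strong monoidal. It extends the natural functor $\Mot_H(k)\to\M_k$, compatibly with the realizations \cite[Theorem~3.2.1(iii)]{Sch}.

\begin{thm}\label{thm:andre}
Let $k$ have characteristic zero and let $H$ be classical. An object of $\M_H(k)$ is semi-simple if and only if it is split. The restriction of $\Phi$ to these objects is an equivalence with $\M_k$. Moreover, $\Phi\cong\Phi\gr$, and $\gr M$ is the semi-simplification of $M$.
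\end{thm}

\begin{proof}
The object $\Phi M$ is the direct sum of its graded pieces, and $\Phi(M^{\geq i})$ is the sum of those of degree at least $i$. This gives an isomorphism $\Phi\cong\Phi\gr$ which realizes to $\bar H\cong\bar H\gr$.

For $V$ of dimension $d$ and $j\leq d$, the morphism
\[
L^{d-j}\colon \gr^j[V]\to(\gr^{2d-j}[V])(d-j)
\]
is invertible, since its realization is. Take $V=X\times Y$. It follows that $*\beta$ is the realization of a morphism from $\one$ to a twist of $\gr[X\times Y]$. The map $\mathrm{pr}_{X*}(\alpha\cup-)$ is an algebraic correspondence, to which we can apply $\gr[-]$. So every motivated cycle on $X$ is the realization of a morphism $\one\to\gr[X](n)$. By duality, $\Phi$ is full on the objects $\gr[B]$, $B\in\Mot_H(k)$.

Let $M$ be split. Then $M\cong\gr M$ is a subobject of some $\gr[B]$. Since $\M_k$ is semi-simple, $\Phi M$ is the image of an idempotent endomorphism of $\Phi\gr[B]$. This idempotent lifts uniquely to $\gr[B]$. The image of the lift has the same realization as $M$, so it is $M$. Thus the split objects are exactly the summands of the objects $\gr[B]$, and $\Phi$ is fully faithful on them. Every object of $\M_k$ is a summand of some $\Phi\gr[B]$, so lifting idempotents also gives essential surjectivity.

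The split objects therefore form a semi-simple category. As they are closed under subobjects, they are semi-simple in $\M_H(k)$. Conversely, simple objects are pure. Finally, $\gr M$ is semi-simple and has the same composition factors as $M$.
\end{proof}

\subsection{Change of the ground field}\label{section:field}

From now on $H$ is $\ell$-adic cohomology, which satisfies hard Lefschetz by \cite[Th\'eor\`eme~4.1.1]{Del80}. We drop $H$ from the notation $\Mot_H(k)$ and $\M_H(k)$. All fields in an argument are taken inside one algebraically closed field. An extension $k'/k$ then gives a faithful exact tensor functor $M\mapsto M_{k'}$ from $\M(k)$ to $\M(k')$ with $\bar HM_{k'}=\bar HM$.

The absolute Galois group of $k$ acts on $\bar H$ by tensor automorphisms. Indeed, every homological map $HA\to HB$ is equivariant by Proposition~\ref{prop:structure}(iii). Given $[A]\twoheadrightarrow M\hookrightarrow[B]$, there is thus a unique action on $\bar HM$ for which both maps are equivariant. For a morphism $M\to M'$, the composite $[A]\to M\to M'\to[B']$ is equivariant too. This shows that the action is natural and independent of the choices.

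\begin{lem}\label{lem:descent}
Let $k$ be perfect, let $k'/k$ be any extension, and let $M\in\M(k)$. If $V\subseteq\bar HM$ is motivic over $k'$, then it is motivic over a finite extension of $k$. If $V$ is moreover stable under $\Gal(\bar k/k)$, then it is motivic over $k$.
\end{lem}

\begin{proof}
We may assume that $k'$ is algebraically closed and that $M=[B]$, where $B$ is a sum of twists of motives $h(X_\beta)$. By Proposition~\ref{prop:structure}(iv), $V$ is the image of a map given by finitely many cycles on products $Y_\alpha\times (X_\beta)_{k'}$.

Spread out the $Y_\alpha$ to smooth projective schemes over a smooth connected $\bar k$-variety $S$, and extend the cycles. Their classes define a morphism from a lisse sheaf on $S$ to the constant sheaf with fiber $HB$. Its image is a lisse subsheaf of a constant sheaf, so all its fibers are equal to $V$. Restricting to a closed point of $S$, we may therefore assume that the $Y_\alpha$ and the cycles are defined over a finite extension $k_1$ of $k$. This proves the first claim.

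Since $k_1/k$ is separable, $Y_\alpha$ is also a smooth projective $k$-variety, and $Y_\alpha\times_{k_1}(X_\beta)_{k_1}=Y_\alpha\times_kX_\beta$. The same cycles thus define a morphism to $B$ in $\Mot(k)$. The image of its realization is the sum of the Galois conjugates of $V$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $\kappa$ be a finite extension of the prime field $k_0$, and let $p\colon h(X)(n)\to\one$ be a morphism of Chow motives over $\kappa$. There is a morphism $p'$ of Chow motives over $k_0$ such that $p$ is a direct summand of $p'_\kappa$, and such that $Hp'$ is zero if $Hp=0$ and surjective otherwise.
\end{lem}

\begin{proof}
Let $X'$ be $X$ regarded as a $k_0$-variety. Let $p'\colon h(X')(n)\to h(\Spec\kappa)$ be multiplication by the cycle $p$, followed by push-forward. Over $\bar k_0$, it is the direct sum of the conjugates of $p$. The diagonal component of $\Spec(\kappa\otimes_{k_0}\kappa)$ exhibits $X$ as an open and closed subscheme of $X'_\kappa$, and $p$ as a summand of $p'_\kappa$.
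\end{proof}

For the rest of this subsection, $k$ is a finitely generated field. Its \emph{constant field} $\kappa$ is the algebraic closure of the prime field in $k$, and we put
\[
\Gamma=\Gal(k^{\mathrm{sep}}/k\bar\kappa).
\]
This group acts trivially on $\Q_\ell(1)$. A \emph{model} of a smooth projective $k$-variety $X$ is a smooth projective morphism $f\colon\cX\to S$ with generic fiber $X$, where $S$ is a smooth connected $\kappa$-variety with function field $k$. Models exist since $\kappa$ is perfect. The variety $S$ is geometrically connected, and $\Gamma$ surjects onto $\pi_1(S_{\bar\kappa})$. By Deligne's semi-simplicity theorem (\cite[Corollaire~3.4.13]{Del80}, and \cite[Th\'eor\`eme~4.2.6]{Del71} in characteristic zero), $\Gamma$ acts semi-simply on $H^*(X)$. It therefore acts semi-simply on $\bar HM$ for all $M\in\M(k)$.

The first part of the next proposition is the theorem of the fixed part, expressed by a correspondence. The second part is needed only in \S\ref{section:comparison}.

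\begin{prop}\label{prop:fixed}
Let $X$ be a connected smooth projective $k$-variety with a model $f\colon\cX\to S$. There are a smooth projective $\kappa$-variety $W$ and morphisms of Chow motives $g\colon A\to h(W)$ over $\kappa$ and $\rho\colon h(W)_k\to h(X)$ over $k$, with $\rho g_k=0$, such that the following hold.
\begin{enumerate}
\item[(i)] The image of $H\rho$ is $H^*(X)^\Gamma$.
\item[(ii)] Let $z$ be the restriction to $X$ of a cycle on $\cX$ whose class on $\cX_{\bar\kappa}$ is zero. Then $z=\rho(w_k)$ in the Chow group of $X$, for a cycle $w$ on $W$ whose class lies in the image of $Hg$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem~4.1]{dJ} there are a proper surjective generically finite morphism $a\colon\cW\to\cX$ and a dense open immersion $j\colon\cW\to W$, where $W$ is smooth, projective and connected, and $\partial=W\setminus\cW$ is a strict normal crossings divisor. Let $W_i$ be the components of $\partial$, and let $g\colon\bigoplus h(W_i)(-1)\to h(W)$ be the sum of the push-forwards.

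Since $a$ is proper, $(j,a)$ embeds $\cW$ as a closed subvariety of $W\times_\kappa\cX$. Let $\rho$ be the restriction of this cycle to $W\times_\kappa X=W_k\times_kX$. Its support misses $\partial\times X$, so $\rho g_k=0$. Let $\iota\colon X\to\cX$ be the inclusion of the generic fiber. By the projection formula, $\rho$ acts as $\iota^*a_*j^*$, both on cycles coming from $W$ and on cohomology.

We take the cohomology of $\kappa$-varieties over $\bar\kappa$, and we use the weights of Frobenius \cite[\S 3.3]{Del80}. If $\kappa$ is a number field, we use a Frobenius element at a sufficiently large prime. The Mayer--Vietoris spectral sequence of the $W_i$ shows that $H^m(\partial)$ has weights at most $m$, and that the kernel of $H^m(\partial)\to\bigoplus H^m(W_i)$ has weights less than $m$. For $m=2\dim W-n$, the map $j^*\colon H^n(W)\to H^n(\cW)$ is Poincar\'e dual to the middle map in the exact sequence
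\[
H^{m-1}(\partial)\to H^m_c(\cW)\to H^m(W)\to H^m(\partial).
\]
So the cokernel of $j^*$ has weights greater than $n$. Since $H^m(W)$ is pure of weight $m$, its maps to $H^m(\partial)$ and to $\bigoplus H^m(W_i)$ have the same kernel. Taking orthogonal complements gives $\ker j^*=\im Hg$.

The Leray spectral sequence of $f$ degenerates by hard Lefschetz \cite[Th\'eor\`eme~1.5]{Del68}. Hence $\iota^*$ maps $H^n(\cX)$ onto
\[
H^0(S_{\bar\kappa},R^nf_*\Q_\ell)=H^n(X)^\Gamma.
\]
This space is pure of weight $n$, since it embeds in the cohomology of a closed fiber. The map $a_*$ is surjective because $a_*a^*=\deg a$. Therefore $H^n(X)^\Gamma/\im H^n\rho$ is a quotient of the cokernel of $j^*$. Comparing weights, we find that it is zero. This proves (i).

Let $\tilde z$ be a cycle on $\cX$ as in (ii). Choose a cycle $w$ on $W$ with $j^*w=a^*\tilde z/\deg a$. Then $\rho(w_k)=\iota^*\tilde z=z$, and the class of $w$ lies in $\ker j^*=\im Hg$.
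\end{proof}

\begin{thm}\label{thm:constant}
Let $k$ be finitely generated with constant field $\kappa$.
\begin{enumerate}
\item[(i)] Every $M\in\M(k)$ has a functorial decomposition $M=M^\Gamma\oplus M'$ with $\bar H(M^\Gamma)=(\bar HM)^\Gamma$.
\item[(ii)] The functor $\M(\kappa)\to\M(k)$ is fully faithful. Its essential image consists of the objects $M$ such that $\Gamma$ acts trivially on $\bar HM$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose an epimorphism $[B]\to M$, where $B$ is a sum of twists of motives of connected varieties. By Proposition~\ref{prop:fixed}(i) there are $A\in\Mot(\kappa)$ and a morphism $A_k\to B$ whose realization has image $(HB)^\Gamma$. Let $M^\Gamma$ be the image of $[A]_k\to[B]\to M$. Since the action of $\Gamma$ is semi-simple, $(HB)^\Gamma$ surjects onto $(\bar HM)^\Gamma$. So $M^\Gamma$ has the required realization.

Apply this to $M^\vee$ as well, and let $M'$ be the kernel of $M\to((M^\vee)^\Gamma)^\vee$. Its realization is the kernel of the projection to the coinvariants. By semi-simplicity, this is a complement to the invariants. Both subspaces are respected by equivariant maps, which proves (i).

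The absolute Galois group of $k$ surjects onto that of $\kappa$. By Lemma~\ref{lem:descent}, for $N\in\M(\kappa)$ every subobject of $N_k$ therefore comes from a subobject of $N$. Applying this to graphs shows that the functor is full. It also follows that its essential image is closed under quotients. If $\Gamma$ acts trivially on $\bar HM$, then $M=M^\Gamma$ is a quotient of $[A]_k$, so it lies in the essential image. The converse is clear.
\end{proof}

\subsection{Comparison of Weil cohomology theories}\label{section:comparison}

Let $k$ again be arbitrary, with prime field $k_0$, and let $H'$ be a Weil cohomology theory over $k$. We use only that $H'$ is a tensor functor from Chow motives to graded vector spaces over a field of characteristic zero.

\begin{dfn}
We say that $H'$ \emph{agrees with $H$ over} a subfield $k_1\subseteq k$ if, for every cycle $z$ on a smooth projective $k_1$-variety, the class of $z_k$ vanishes in $H'$ exactly when it vanishes in $H$.
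\end{dfn}

In this case $A\mapsto H'(A_k)$ defines a realization of $\Mot(k_1)$, which we again call $H'$.

\begin{thm}\label{thm:comparison}
The following are equivalent.
\begin{enumerate}
\item[(i)] There is a graded fiber functor $\bar H'$ on $\M(k)$ with $H'\cong\bar H'[-]$ as tensor functors.
\item[(ii)] $H'$ agrees with $H$ over $k$.
\item[(iii)] $H'$ agrees with $H$ over $k_0$.
\end{enumerate}
If they hold, then $\M_{H'}(k)=\M(k)$.
\end{thm}

\begin{proof}
Fiber functors are faithful, so (i) implies (ii). Proposition~\ref{prop:structure}(i) gives the converse and the last claim. It remains to deduce (ii) from (iii). Every cycle is defined over a finitely generated subfield, so we may assume that $k$ is finitely generated. Let $\kappa$ be its constant field.

We first show that $H'$ agrees with $H$ over $\kappa$. Let $p$ and $p'$ be as in Lemma~\ref{lem:finite}. If $Hp=0$, then $Hp'=0$, so $H'p'=0$ and $H'p=0$. If $Hp\neq0$, then $Hp'$ is surjective. By Corollary~\ref{cor:inclusion} for $\Mot(k_0)$, so is $H'p'$. Hence its summand $H'p$ is surjective, and thus non-zero.

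Now let $z$ be a cycle on a connected smooth projective $k$-variety $X$, and let $\cX\to S$ be a model. Suppose first that the $\ell$-adic class of $z$ is non-zero, and view $z$ as a morphism $p\colon h(X)(n)\to\one$. The linear form $Hp$ is $\Gamma$-invariant, so by semi-simplicity it is non-zero on the invariants. By Proposition~\ref{prop:fixed}(i), the cycle $y=p\rho$ on $W_k$ therefore has non-zero $\ell$-adic class.

Extend $y$ to a cycle on $W\times S$ and choose a closed point $s\in S$. Let $y_0$ be the restriction of this cycle to $W\times s$, pushed forward to $W$ and divided by $[\kappa(s):\kappa]$. Since $S$ is geometrically connected, $y$ and $y_0$ are algebraically equivalent over $\bar k$. By Voevodsky's nilpotence theorem \cite{Voe}, some exterior self-product of $y-(y_0)_k$ is rationally equivalent to zero over $\bar k$. As our coefficients are rational, the same is true over $k$. Hence $y$ and $(y_0)_k$ have the same class in every Weil cohomology theory. Agreement over $\kappa$ now gives $H'y\neq0$, so $H'p\neq0$.

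Suppose next that the $\ell$-adic class of $z$ is zero, and extend $z$ to a cycle $\tilde z$ on $\cX$. The class of $\tilde z$ on $\cX_{\bar\kappa}$ lies in the first step of the Leray filtration over $S_{\bar\kappa}$. This filtration is multiplicative. So the product of the $N$ pull-backs of $\tilde z$ to the $N$-fold fiber product $\cX\times_S\dots\times_S\cX$ has its class in the $N$-th step, which is zero for $N>2\dim S$. Since $H'$ is a tensor functor, it suffices to show that it kills the $N$-fold exterior product of $z$. We replace $X$ by a component of $X^N$, and may thus assume that the class of $\tilde z$ is zero.

Write $z=\rho(w_k)$ as in Proposition~\ref{prop:fixed}(ii), so that $\im Hw\subseteq\im Hg$ after twisting $g$. Both $w$ and $g$ are defined over $\kappa$. By Corollary~\ref{cor:inclusion} for $\Mot(\kappa)$, we get $\im H'w\subseteq\im H'g$. Since $\rho g_k=0$ as a morphism of Chow motives, the class of $z$ in $H'$ is zero.
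\end{proof}

\subsection{The K\"unneth, Lefschetz and semi-simplicity conjectures}

\begin{thm}\label{thm:prime}
Let $k$ be a field with prime field $k_0$.
\begin{enumerate}
\item[(i)] The conjecture $hC(H)$ holds over $k$ if and only if it holds over $k_0$.
\item[(ii)] The category $\M(k)$ is semi-simple if and only if $\M(k_0)$ is.
\item[(iii)] The field $\End(\one)\subseteq\Q_\ell$ is the same for $\M(k)$ and $\M(k_0)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:descent}, applied to the graph of an endomorphism of $\one$, gives (iii). Applied to $H^i(X)\subseteq H^*(X)$, it shows that $hC(H)$ descends from $k$ to $k_0$.

Assume that $hC(H)$ holds over $k_0$. Every variety is defined over a finitely generated field, so we may take $k$ to be finitely generated, with constant field $\kappa$. As in the proof of Lemma~\ref{lem:finite}, a smooth projective $\kappa$-variety is open and closed in the base change of one over $k_0$. Hence $hC(H)$ holds over $\kappa$. By Theorem~\ref{thm:constant}, the object $N^\Gamma$ is therefore split for every $N\in\M(k)$.

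Let $M\in\M(k)$ and put $P=\gr^iM$, using Proposition~\ref{prop:lefschetz}. The projection $M^{\geq i}\to P$ induces a morphism
\[
(P^\vee\otimes M^{\geq i})^\Gamma\to(P^\vee\otimes P)^\Gamma
\]
whose realization is bijective in degree zero. The source is split and the target is pure of degree zero. So the summand of degree zero of the source maps isomorphically onto the target. The coevaluation $\one\to P^\vee\otimes P$ factors through the target, and thus lifts to $P^\vee\otimes M^{\geq i}$. Such a lift is a section $P\to M^{\geq i}$ of the projection, and its image realizes to $\bar H^iM$. Hence $M$ is split, which proves (i).

For (ii), note that all objects have finite length. By rigidity, $\M(k)$ is therefore semi-simple if and only if every epimorphism onto $\one$ has a section. By Proposition~\ref{prop:structure}(ii) and (iii), it suffices to test this on the morphisms $[p]$, for $p\colon h(X)(n)\to\one$ non-zero in $\Mot(k)$.

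Assume that $\M(k_0)$ is semi-simple. Each such $p$ is defined over a finitely generated field, so we may again take $k$ to be finitely generated. If $p$ is defined over $\kappa$, then it is a summand of $p'_\kappa$ as in Lemma~\ref{lem:finite}. The epimorphism $[p']$ has a section, hence so does $[p]$. Thus $\M(\kappa)$ is semi-simple. An epimorphism $M\to\one$ in $\M(k)$ restricts to an epimorphism $M^\Gamma\to\one$. The latter comes from $\M(\kappa)$ by Theorem~\ref{thm:constant}, so it has a section.

Conversely, assume that $\M(k)$ is semi-simple and let $p$ be non-zero over $k_0$. There is a homological cycle $\alpha$ over $k$ with $Hp(\alpha)=1$. By Lemma~\ref{lem:descent} applied to its graph, $\alpha$ is homological over a finite Galois extension $k_1$ of $k_0$. So are its finitely many Galois conjugates, as one sees by conjugating the morphisms in Proposition~\ref{prop:structure}(iii). Their average $\beta$ is Galois invariant and satisfies $Hp(\beta)=1$. By Lemma~\ref{lem:descent} again, $\beta$ is homological over $k_0$, so it gives a section of $[p]$.
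\end{proof}

In characteristic zero, Theorem~\ref{thm:andre} shows that $\Phi$ is an equivalence exactly when $\M(k)$ is semi-simple, and that this is equivalent to $hC(H)$; compare \cite[Proposition~3.3.4]{Sch}. This completes the proof of Part~(iv) of the theorem in the introduction. In positive characteristic, $hC(H)$ is known over the prime field.

\begin{thm}\label{thm:charp}
Let $k$ be any field of characteristic $p>0$, and let $H$ be $\ell$-adic cohomology with $\ell\neq p$. Then $hC(H)$ and $hB(H)$ hold for all smooth projective $k$-varieties, and all motivated cycles are homological. Changing the signs of the symmetry of $\M(k)$ gives a Tannakian category $\M(k)^{\mathrm{tw}}$, with a fiber functor to $\Q_\ell$-vector spaces which extends $\ell$-adic cohomology. Its field of coefficients $\End(\one)$ depends only on $p$ and $\ell$.
\end{thm}

\begin{proof}
Over $\mathbb F_p$ the K\"unneth projectors are algebraic \cite[Theorem~2]{KM}. So $hC(H)$ holds over $k$ by Theorem~\ref{thm:prime}(i). For a theory which satisfies both Lefschetz theorems, $hC(H)$ implies $hB(H)$ \cite[Theorem~3.3.1]{Sch}. The hard Lefschetz maps are isomorphisms between twists of the pure summands of $[X]$. Hence the Lefschetz involution is homological in each degree, and motivated cycles are homological.

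Every object is functorially the sum of its pure summands. We may therefore multiply the symmetry on a product of pure objects of degrees $i$ and $j$ by $(-1)^{ij}$. For the new symmetry, $\bar H$ is a faithful exact tensor functor to ordinary vector spaces. The last claim is Theorem~\ref{thm:prime}(iii).
\end{proof}

\begin{cor}\label{cor:cycles}
Let $X$ be a connected smooth projective variety over a field of positive characteristic. Let $\alpha$ be the $\ell$-adic class on $X\times X$ of a K\"unneth projector or of the operator $\Lambda$. Then there are a smooth projective variety $Y$ and a non-zero algebraic class $z$ on $Y$ such that the class $z\times\alpha$ on $Y\times X\times X$ is algebraic.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:charp} and Proposition~\ref{prop:structure}(iii), we have $\alpha\circ Hp=Hq$ for morphisms $p$ and $q$ of motives, with $p\colon Z\to\one$ non-zero. After composing with a suitable morphism to $Z$, we may assume that $Z=h(Y)(n)$. Then $p$ is a non-zero algebraic class $z$ on $Y$, and the class of the cycle $q$ is $z\times\alpha$.
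\end{proof}

For $k$ of positive characteristic, let $G_k$ be the affine $\Q_\ell$-group scheme of tensor automorphisms of the fiber functor on $\M(k)^{\mathrm{tw}}$. The Galois action of \S\ref{section:field} gives a homomorphism $\Gal(k^{\mathrm{sep}}/k)\to G_k(\Q_\ell)$.

\begin{thm}\label{thm:galois}
Let $k$ be a finitely generated field of positive characteristic with constant field $\kappa$. Then $G_k\to G_\kappa$ is faithfully flat, and its kernel is the Zariski closure $\Pi_k$ of the image of $\Gamma$.
\end{thm}

\begin{proof}
The Hopf algebra $\mathcal O(G_k)$ is the coend of the spaces $(\bar HM)^\vee\otimes_{\Q_\ell}\bar HM$ over $M\in\M(k)$. By Theorem~\ref{thm:constant}, we may regard $M\mapsto M^\Gamma$ as a functor to $\M(\kappa)$. Projecting both factors onto the functorial summand $M^\Gamma$ defines a linear map $\mathcal O(G_k)\to\mathcal O(G_\kappa)$. This map is left inverse to $\mathcal O(G_\kappa)\to\mathcal O(G_k)$. The first claim follows, since a commutative Hopf algebra over a field is faithfully flat over every Hopf subalgebra \cite[\S 14.1]{Wat}.

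The kernel $N$ contains $\Pi_k$. Conversely, $N$ fixes every $\Gamma$-invariant vector in every $\bar HM$, because $M^\Gamma$ comes from $\M(\kappa)$. Let $V=\bar HM$. The image of $\Pi_k$ in $\mathrm{GL}(V)$ is reductive, since it acts semi-simply on $V$. A reductive subgroup of $\mathrm{GL}(V)$ is the pointwise stabilizer of its invariants in the spaces $V^{\otimes r}\otimes(V^\vee)^{\otimes s}$ \cite[Proposition~3.1(c)]{Del82}. Hence $N$ and $\Pi_k$ have the same image in $\mathrm{GL}(V)$. This holds for all $M$, so $N=\Pi_k$.
\end{proof}

We end with the case which these methods leave open. By Theorems~\ref{thm:andre} and \ref{thm:prime} and Proposition~\ref{prop:structure}(iv), the functor $\Phi$ is an equivalence over all fields of characteristic zero if and only if the following is true: for every smooth projective variety $X$ over $\Q$ and every $i$, the subspace $H^i(X)$ of $H^*(X)$ is the image of the realization of a morphism of Chow motives $Z\to h(X)$. Over $\mathbb F_p$ such a morphism is given by a polynomial in Frobenius. We know of no substitute for it over $\Q$.

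\end{document}
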